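\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}

\begin{document}

\title[Undominated combs and rayless trees]{A short proof of the duality between\\ undominated combs and rayless trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bürger and Kurkofka showed that if a vertex set $U$ lies in a normal tree of a graph $G$, then $G$ contains either an undominated comb attached to $U$ or a rayless tree containing $U$, but not both.
We give a short proof of their theorem that uses only the definitions.
One greedy construction, with one round for each level of the normal tree, produces a tree that contains $U$ and has no dominated ray.
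Whichever of the two structures exists can be found inside this tree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Two assertions are called \emph{complementary} if exactly one of them holds.
In a series of papers beginning with~\cite{BK1}, Bürger and Kurkofka found assertions complementary to the existence of various kinds of stars and combs in infinite graphs.
This note concerns the first main theorem of the third paper~\cite{BK3}, which deals with undominated combs.

A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint finite paths, each of which starts on the spine and has no further vertex there.
These paths may be trivial, and their last vertices are the comb's \emph{teeth}.
If all the teeth belong to a set $U$, the comb is \emph{attached to}~$U$.
A comb in a graph $G$ is \emph{dominated} if infinitely many of its teeth are leaves of one subdivided star in $G$, and \emph{undominated} otherwise.
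We regard a ray $R$ as a comb in which every vertex is a tooth.
Then $R$ is dominated precisely when $G$ contains an infinite $v$--$(R-v)$ fan for some vertex $v$, which is the usual definition.

A rooted tree $S\subseteq G$ is \emph{normal} in $G$ if no $S$-path in $G$ joins two vertices that are incomparable in the tree-order of~$S$.
The subsets of vertex sets of normal trees are said to be \emph{normally spanned} in~$G$.

\begin{mainresult}[Bürger and Kurkofka {\cite[Theorem~1]{BK3}}]\label{thm:duality}
For every graph $G$ and every normally spanned set $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
    \item some comb in $G$ attached to $U$ is undominated;
    \item some rayless tree in $G$ contains $U$.
\end{enumerate}
\end{mainresult}

\noindent For countable connected $G$ and $U=V(G)$, this goes back to Polat~\cite{Polat84,Polat90} and Širáň~\cite{Siran}.
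Examples of Seymour and Thomas~\cite{SeymourThomas} and of Thomassen~\cite{Thomassen} show that the hypothesis on $U$ cannot be omitted.
The theorem was later used in~\cite{BKend} to find rayless spanning trees in a class of graphs that need not have normal spanning trees.

The proof in~\cite{BK3}, the only one we know of, takes about six pages and has two stages.
The first stage assumes that every end in the closure of $U$ is dominated by a vertex \emph{of~$U$}.
It well-orders $U$ with the help of Jung's theorem on dispersed sets~\cite{Jung} and builds a rayless tree by transfinite recursion.
The second stage removes this assumption.
It contracts subdivided stars so as to move dominating vertices into the normal tree, checks in three cases that domination survives the contraction, and lifts a rayless tree from the minor back to~$G$.

Our proof needs no dispersed sets, transfinite recursion or contraction minors.
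It rests on the following statement, whose hypothesis does not mention domination.

\begin{mainresult}\label{thm:tree}
For every graph $G$ and every normally spanned set $U\subseteq V(G)$ there is a tree $T\subseteq G$ containing $U$ such that every comb in $G$ with spine in $T$ is undominated in~$G$.
\end{mainresult}

\noindent Theorem~\ref{thm:duality} follows by pruning $T$ to the down-closure of~$U$: the pruned tree is either rayless or contains a comb attached to~$U$.

Two ideas in our construction of $T$ come from earlier work.
The rule that each new path is attached as low as possible is that of the first stage in~\cite[Section~2.1]{BK3}.
Growing a tree in countably many rounds, by finite extensions into the components outside it, is a familiar way of building normal trees; see in particular Pitz~\cite{Pitz}.
What shortens the proof is that, when the two are combined, the location of a dominating vertex no longer matters.
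Instead of bringing such a vertex into the tree, we join it to the root by an arbitrary path of $G$, and observe that this finite path bounds the heights at which the relevant new paths are attached.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:tree} and then Theorem~\ref{thm:duality}.
In Section~\ref{sec:applications} we recover the consequences for rayless spanning trees.

Our notation follows Diestel~\cite{Diestel}.
In a rooted tree, the \emph{height} of a vertex is its distance from the root, and the $n$th \emph{level} is the set of vertices of height~$n$.
The words `above' and `below' refer to the tree-order and allow equality.
For a subgraph $C\subseteq G$ we write $N(C)$ for the set of vertices outside $C$ that have a neighbour in~$C$.

\section{Undominated combs and rayless trees}\label{sec:main}

\subsection{A tree without dominated rays}

We use normality only through the following standard separation property (cf.~\cite[Lemma~2.10]{BK1}).

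\begin{lemma}\label{lem:levels}
Let $S$ be a normal tree in a graph $G$, with levels $L_0,L_1,\ldots$, and let $n\in\mathbb{N}$.
Then no component of $G-(L_0\cup\dots\cup L_n)$ contains two vertices of~$L_{n+1}$.
\end{lemma}

\begin{proof}
Let $P$ be a path avoiding $L_0\cup\dots\cup L_n$.
Each vertex of $P\cap S$ lies above a unique vertex of $L_{n+1}$.
Any two vertices of $P\cap S$ that are consecutive along $P$ are joined by an edge of $S$ or by an $S$-path, so they are comparable and lie above the same vertex of~$L_{n+1}$.
Hence $P$ contains at most one vertex of~$L_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $L_0=\{r\},L_1,L_2,\ldots$ be the levels of a normal tree containing~$U$.
By passing to the component of $r$, we may assume that $G$ is connected.

We construct trees $T_0\subseteq T_1\subseteq\cdots$ in $G$, all rooted in $r$, such that $T_n$ contains $L_0\cup\dots\cup L_n$.
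Let $T_0$ consist of $r$ alone.
Given $T_n$, do the following for every vertex $t\in L_{n+1}\setminus V(T_n)$.
Let $C_t$ be the component of $G-T_n$ containing~$t$, and
\[
\text{choose a vertex $x_t\in N(C_t)$ of least height in $T_n$.}
\]
Then choose an $x_t$--$t$ path $P_t$ with $P_t-x_t\subseteq C_t$.
By Lemma~\ref{lem:levels}, distinct vertices $t$ have distinct components $C_t$.
So adding all these paths $P_t$ to $T_n$ yields a tree, which we take as~$T_{n+1}$.

The union $T:=\bigcup_n T_n$ is a tree containing $U$.
We root it in $r$, and from now on heights and the tree-order refer to~$T$.
Every $T_n$ is down-closed in $T$, and its vertices have the same heights in $T_n$ as in~$T$.
Moreover,
\begin{equation}\label{eq:finite}
\text{every component of $G-T_n$ has a finite neighbourhood.}
\end{equation}
This is clear for $n=0$.
It follows for all $n$ by induction, because a component of $G-T_{n+1}$ lies in some component $C$ of $G-T_n$, and its neighbours lie in $N(C)$ or on the at most one path that was added in~$C$.

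Now consider a comb with spine in $T$ and a subdivided star in $G$, with centre $v$ say.
We have to show that only finitely many teeth of the comb are leaves of the star.
Let $R$ be the ray in $T$ that starts in $r$ and shares a tail with the spine.
Fix an $r$--$v$ path $Q$ in $G$, and let $h$ be the greatest height of a vertex of $Q\cap T$.

The finite paths $P_t$ partition the edge set of $T$, and each of them runs upwards from its first vertex~$x_t$.
So $R$ has edges on infinitely many of them and, being down-closed, contains the first edge of each of these.
We can therefore choose $t$ such that the first edge $x_ty$ of $P_t$ lies on $R$ and $x_t$ has height greater than~$h$.
Let $n$ be such that $t\in L_{n+1}$.
As $y\in C_t$ and $T_n$ is down-closed, the tail $yR$ avoids $T_n$ and hence lies in~$C_t$.

By the choice of $x_t$, all the vertices of $N(C_t)\subseteq V(T_n)$ have height greater than~$h$.
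Thus $Q$ avoids $N(C_t)$.
Since $Q$ starts outside $C_t$, it avoids $C_t$ as well.
In particular,
\[
v\notin V(C_t)\cup N(C_t).
\]
By~\eqref{eq:finite}, the set $N(C_t)$ is finite.
Hence all but finitely many of the comb's disjoint paths start in $yR$ and avoid $N(C_t)$, so all but finitely many teeth lie in~$C_t$.
But the star has at most $|N(C_t)|$ leaves in $C_t$, because its paths from $v$ to these leaves all meet $N(C_t)$ and have only $v$ in common.
So only finitely many teeth are leaves of the star.
\end{proof}

\subsection{Deducing the duality theorem}

It remains to make two routine observations about rooted trees.
They are known (cf.~\cite[Lemmas~2.4 and~2.13]{BK1}), and we include the arguments.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We first show that (i) or (ii) holds.
Take a tree $T$ as in Theorem~\ref{thm:tree}, with root $r$, and let $T'$ be the subtree formed by $r$ and all the vertices that lie below a vertex of~$U$.
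If $T'$ is rayless, we have~(ii).
Otherwise $T'$ contains a ray $R$ starting in~$r$.
Every vertex of $R$ lies below a vertex of $U$, so infinitely many components of $T-E(R)$ meet~$U$.
Choosing an $R$--$U$ path in each of these components, we obtain a comb attached to $U$ with spine~$R$.
By the choice of $T$ this comb is undominated, so we have~(i).

To see that (ii) excludes (i), suppose that $U$ lies in a rayless rooted tree $F\subseteq G$, and consider any comb attached to~$U$.
The root of $F$ has infinitely many teeth above it.
As $F$ is rayless, some vertex $v$ is maximal with this property.
Each child of $v$ has only finitely many teeth above it, so infinitely many children of $v$ have a tooth above them.
Choose one such tooth for each of these children.
The paths in $F$ from $v$ to the chosen teeth form a subdivided star, which shows that the comb is dominated.
\end{proof}

\section{Rayless spanning trees}\label{sec:applications}

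\noindent The characterisation of the graphs with a rayless spanning tree given in~\cite{BK3} can be read off from Theorem~\ref{thm:tree}, even without pruning.

\begin{corollary}[\cite{BK3}]
A set $U\subseteq V(G)$ lies in a rayless tree in $G$ if and only if it is normally spanned in some subgraph $H\subseteq G$ such that every ray of $H$ is dominated in~$H$.
\end{corollary}

\begin{proof}
A rayless tree containing $U$ can serve as $H$, since every rooted tree is normal in itself.
Conversely, Theorem~\ref{thm:tree} applied in $H$ gives a tree that contains $U$ and has no ray dominated in $H$.
This tree must be rayless.
\end{proof}

\begin{corollary}[\cite{BK3}]\label{cor:spanning}
If $G$ has a normal spanning tree, then $G$ has a rayless spanning tree precisely when every ray of $G$ is dominated.
\end{corollary}

\begin{proof}
Let $U=V(G)$.
If every ray is dominated, then the spanning tree from Theorem~\ref{thm:tree} is rayless.
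An undominated ray, on the other hand, is an undominated comb attached to $U$, and so excludes a rayless spanning tree by Theorem~\ref{thm:duality}.
\end{proof}

Finally, in the countable case normal trees can be dispensed with altogether.
If $G$ is connected and $U=\{u_0,u_1,\ldots\}$, then the sets $L_n:=\{u_n\}$ trivially satisfy the conclusion of Lemma~\ref{lem:levels}, and the proof of Theorem~\ref{thm:tree} applies to them unchanged.
For $U=V(G)$ this gives a direct proof of the theorem of Polat and Širáň: a countable connected graph in which every ray is dominated has a rayless spanning tree.

\end{document}
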